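\documentclass[11pt]{article}

\usepackage{geometry}
\usepackage[parfill]{parskip}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cI}{\mathcal I}
\newcommand{\bA}{\mathbf A}
\newcommand{\bt}{\bar t}
\DeclareMathOperator{\curl}{curl}

\title{Sharpness of the double exponential H\"older estimate for the two-dimensional Euler equations on the torus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We prove that on the torus, for small H\"older exponents, the classical double exponential estimate for the vorticity cannot be improved except in its constants. The growth is generated at an interior point of an unforced flow.
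\end{abstract}

\section{Introduction}

In vorticity form, the Euler equations on $\T^2=(\R/2\mathbb Z)^2$ read
$$\partial_t\omega+u\cdot\nabla\omega=0,\qquad u=\nabla^\perp\Delta^{-1}\omega,$$
where $\omega$ has mean zero. Wolibner \cite{W} and H\"older \cite{H} showed that H\"older continuous data $\omega_0$ give global classical solutions. If $\|\omega_0\|_{L^\infty}\le1$, their method yields
\begin{equation}\label{classical}
\log\big(2+\|\omega(t)\|_{C^\alpha}\big)\le Ce^{Ct}\log\big(2+\|\omega_0\|_{C^\alpha}\big).
\end{equation}

Kiselev and \v Sver\'ak \cite{KS} showed that double exponential growth occurs at the boundary of a disc, and asked whether it can occur in the bulk of the fluid. On the torus, Zlato\v s \cite{Z} obtained exponential growth, and Hoang and Radosz \cite{HR} found an obstruction to the most natural scenario for double exponential growth. Denisov \cite{D1} used the cross of Bahouri and Chemin \cite{BC} to multiply a sufficiently large initial gradient by any prescribed factor. He pointed out that this does not show that the classical estimates are sharp, and asked how the norm at a fixed time depends on a large initial norm. Chen and Zhang \cite{CZ} recently constructed a solution in the plane with double exponential growth for all large times, but with nonintegrable vorticity and unbounded initial strain. In both of these constructions, the large strain responsible for the growth is already present in the data. To saturate \eqref{classical}, the fluid must itself keep doubling its strain in bounded time.

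The purpose of this paper is to show that it can do so without a boundary. Our main result, Theorem \ref{main} below, says that for small $\alpha$ the factor $e^{Ct}$ in \eqref{classical} cannot be replaced by any subexponential function. This is the regime of large data in which Katz and Tapay \cite{KT} asked whether double exponential growth can arise at an interior point, and we use a solution of their model at a key step. The result has two limitations. The data depend on the length of the time interval, so we do not obtain a single solution growing double exponentially forever. And although the data are smooth, their size is measured in $C^\alpha$ with $\alpha$ small, not in $C^1$.

We borrow several other ideas. Effective equations for corners of vortex patches, close to the model used here, appear in \cite{EJ,EJo}. Denisov \cite{D2} formed corners double exponentially fast with the help of an external strain. Our background flow is of the kind constructed by Elgindi and Huang \cite{EH}. Our controls act through the Orr mechanism \cite{O}, and the use of successive generations of vorticity is in the spirit of \cite{CMZ}.

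\section{Outline}

\begin{theorem}\label{main}
There are absolute constants $\alpha_0,c_0>0$ with the following property. Let $0<\alpha\le\alpha_0$ and $T_0>0$. For every sufficiently large $K$ there is a smooth solution of the Euler equations on $\T^2$ with $\|\omega_0\|_{L^\infty}\le1$, $\|\omega_0\|_{C^\alpha}\le K$, and
$$\|\omega(t)\|_{C^\alpha}\ge K^{c_0e^{c_0t}}\qquad\text{for }0\le t\le T_0 .$$
\end{theorem}

We begin with notation. Let $N$ be large. After a change in the unit of time, we work with vorticity of size $1/N$ over times of order $N$, and write $\bt=t/N$. The \emph{depth} of a length $r$, or of a point at distance $r$ from the origin, is $s=N^{-1}\log(1/r)$. By ``$j$ scales'' we mean a set of depths of measure $j/N$.

We work in a frame moving with one particle. Thus $\cB\omega$ denotes the divergence free field that vanishes at the origin and whose curl is $\omega$ minus its mean. Let $\cC$ be the closed convex set of continuous divergence free fields with $v(0,t)=0$ and $|\curl v|\le C_0/N$, in the uniform topology, where $C_0$ is a large absolute constant. A \emph{particle} is a trajectory of $v$, and a \emph{chord} is a difference $z=x-y$ of two particles.

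Let $v_\rho$ be the convolution of $v$ with a radial mollifier supported in $B_\rho$. By the mean value property,
\begin{equation}\label{kernel}
\partial_\rho v_\rho=\rho^{-2}(\nabla^\perp\Psi)(\cdot/\rho)*\curl v
\end{equation}
for a smooth radial $\Psi$ supported in $B_1$. Hence, for $v\in\cC$ and $\rho,|x|\le R$,
\begin{equation}\label{zyg}
|v-v_\rho|\le\frac{C\rho}N,\qquad|\nabla v_\rho(x)-\nabla v_R(0)|\le\frac CN\log\frac{2R}\rho,\qquad \dot z=\big(\nabla v_{|z|}(x)+O(1/N)\big)z .
\end{equation}
In particular the flow over a time $t$ is H\"older continuous with exponent $e^{-C\bt}$.

Put $D=\operatorname{diag}(-1,1)$, and let $\Pi(e)$ be the orthogonal projection onto $e$. Consider a thin front, with vorticity $2\pi/N$ above it and $0$ below it, whose two halves lie at depth $s$ along rays $e_+$ and $e_-$. By the Biot--Savart law, it contributes $\Pi(e_+)-\Pi(e_-)$ per unit depth to the strain at the origin. Letting each depth move in the strain of the shallower ones gives the model of \cite{KT} for such fronts:
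\begin{equation}\label{model}
\partial_sA=\Pi(e_+)-\Pi(e_-),\qquad\partial_te_\pm=Ae_\pm,\qquad A(0,t)=D .
\end{equation}

A straight front contributes nothing, while a right angle along the axes contributes $D$. Such a corner lasts only if its incoming half lies very accurately along the stable direction, and its range of depths is limited by the thickness of that half. But strain thins only fronts lying along the \emph{unstable} direction. We therefore use a cycle of three steps. A corner thins a vertical front. A burst of strain turns this front into the stable direction. During the turn, a very weak vorticity bends it so that it later develops corners with twice the range. The next two lemmas provide the turn and the bending.

\begin{lemma}\label{flip}
There is a solution of \eqref{model} on some $[0,S]\times\R$, with the directions of $e_\pm$ piecewise Lipschitz in $s$, such that the following hold.
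\begin{enumerate}[(a)]
\item $|A-D|\le Ce^{-|t|}$. Uniformly in $s$ and exponentially fast, the rays $e_+$ and $e_-$ tend to the right and left horizontal half-axes as $t\to-\infty$, and to the vertical axis as $t\to\infty$. For $t\le0$ we have $|A-D|\le10^{-5}$, and their slopes are at most $1/10$ in size.
\item Let $e(\mu,\cdot)$ be a solution of $\dot e=A(\mu,t)e$ that points upward at $t=-\infty$. Then $e(S,\cdot)$ points downward at $t=+\infty$.
\end{enumerate}
\end{lemma}

Let $Z$ be the compact set of $\mu$ for which $e(\mu,t)\to0$ as $t\to+\infty$. We write $\phi_y=y^{-1}\phi(\cdot/y)$.

\begin{lemma}\label{profile}
For every $\delta>0$ and all large $M$ there are $\phi=\phi^\mu\in C_c^\infty(-\delta,\delta)$, continuous in $\mu$, with $\int\phi=\int y\phi=0$ and with $\|\phi\|_{L^1}$ bounded independently of $\delta$ and $M$, having the following property. Let $\mu\in Z$, normalize $e(\mu,M)=(1,m)$, and let $g\in C_c^\infty(\R)$. Let $\eta$ be carried by the linear flow of $A(\mu,\cdot)$, and at time $M$ let it equal $y^{-1}(\phi_y*g)(x_1)$ where $y=x_2-mx_1>0$, and $0$ elsewhere. Then
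$$\int_{-\infty}^M e(\mu,t)\wedge(\nabla^\perp\Delta^{-1}\eta)\big(x_1e(\mu,t),t\big)\,dt=g(x_1).$$
\end{lemma}

In other words, to first order $\eta$ displaces the line by $g$. Fix a large $M$. The model is invariant under reflection in the vertical axis. So by Lemma \ref{flip}(b) we may assume that there is an interval $[\mu_-,\mu_+]$ on which $e(\mu,M)$ points to the right with slope in $[-1/10,1/10]$, the two extreme slopes being taken at the endpoints.

Set $\kappa=1/300$ and $\nu=10^{-7}$. We will choose absolute constants $\delta,M,\vartheta_0,G,c,\tau$ in this order, with $\delta,\vartheta_0,c$ small and the others large. After them come the number $n$ of generations, and then large numbers $\lambda_1$, $L$, $N$, in this order.

\begin{definition}[The plan]
Let $T=(n+1)\tau+2c$, $\lambda_0=1$, $\lambda_k=2^{k-1}\lambda_1$ for $k\ge1$, and $w_k=c\lambda_k$. Let $t_0=0$, $t_k=Nk\tau+M/\lambda_k$ for $1\le k\le n$, and $t_{n+1}=NT$. Let $I_k=\{t\ge0:|\bt-k\tau|\le c\}$.

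Generation $k$, for $0\le k\le n$, occupies depths $[a_k,b_k]$, where $a_0=\lambda_1$ and $a_{k+1}=b_k+200w_{k+1}$. On it we define continuous piecewise linear functions $E_+\le E_-$. They are the values of $\bt$ at which the right and left halves of the front are to leave the horizontal axis. They agree except on two lenses. A \emph{lens of width $W$} is an interval of length $4W$ on which both functions descend between the same values, with $E_+$ completing one quarter and three quarters of the descent after lengths $W$ and $2W$, and $E_-$ doing so after $2W$ and $3W$. Write $T'=(k+1)\tau$. As $s$ increases from $a_k$, the functions
\begin{enumerate}[(i)]
\item rise from $k\tau+\nu c$ with slope $\nu/\lambda_k$ to $k\tau+3c$, then with slope $1/2$ to $T'+2c$;
\item descend to $T'-2c$ through a lens of width $\lambda_{k+1}-1$;
\item rise with slope $1/(2\lambda_{k+1})$ to $T'$;
\item stay constant for a length $(S+1)\lambda_{k+1}$, ending at a depth called $\sigma_{k+1}$;
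\item descend with slope $-1/(20\lambda_{k+1})$ to $T'-2c$;
\item descend to $k\tau+2c$ through a lens of width $w_{k+1}$;
\item descend linearly to $k\tau+c/2$ over a length $20w_k$, ending at $b_k$.
\end{enumerate}
Given $\mu_1,\dots,\mu_n\in[\mu_-,\mu_+]$, let $\varsigma_k(s)$ be the point of $[0,\mu_k]$ nearest to $\mu_k+(s-\sigma_k)/\lambda_k$. The planned strain is
\begin{align*}
\bA(s,t)&=\Lambda(s,\bt)D+\sum_{k=1}^n\lambda_k\big[A\big(\varsigma_k(s),\lambda_k(t-Nk\tau)\big)-D\big],\\
\Lambda(s,\bt)&=1+\big|\{s'<s:E_+(s')<\bt<E_-(s')\}\big| .
\end{align*}
We will control the strain down to the depth
$$\Sigma(t)=b_k-2w_k+\frac12\int_{k\tau+2c}^{\max(\bt,\,k\tau+2c)}\Lambda(b_k,\cdot)\qquad(t_k<t\le t_{k+1}),$$
with $\Sigma(0)=b_0-2w_0$. Finally, $H_k,\ell_k,R_k,r_k,\rho_k$ are the lengths of depths $\sigma_k$, $a_k$, $b_k-2w_k$, $b_k-w_k$, $b_k+100w_{k+1}$ respectively.
\end{definition}

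Stage (vi) thins the front, stage (iv) turns it, and stage (ii) supplies the strain during the turn. Note that $E_\pm'\Lambda\le1/2$ along the graphs of $E_\pm$. For $k\ge1$ we have $\Lambda=\lambda_k$ during $I_k$ at all depths beyond stage (ii) of generation $k-1$. Also $a_k-\sigma_k\le254w_k$, and $b_k-b_{k-1}\le C\lambda_k$ with $C$ independent of $\tau$. Because of stage (vi), we may therefore fix $\tau=C/c$ so that
\begin{equation}\label{gain}
\Sigma(t)\ge b_k+200w_k\qquad\text{for }t\in I_k,\ t\le t_k,\ k\ge1 .
\end{equation}

The controls are described by finitely many parameters. For $1\le k\le n$ put
$$\theta_k(r)=\max\Big\{e^{-\nu Nw_k}\min\Big(\frac r{\ell_k},\frac{\ell_k}r\Big)^\nu,\ e^{-Nw_k/2}\Big\},$$
and put $h_k(y)=r\theta_k(r)^{100}$ with $r=\max(|y|,r_k)$. Take a grid consisting of $0$ and points of spacing comparable to $h_k$ filling $r_k\le|y|\le\ell_k$, endpoints included. Given values on the grid, the operator $\cI$ subtracts the affine function agreeing with them at $0$ and $\ell_k$, and interpolates linearly, with value $0$ for $|y|\ge2\ell_k$. Let $V_k$ be its range. Writing $g[y,y']$ for a difference quotient, let $\|g\|$ be the least constant such that
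$$\big|g[y,y']-g[0,y_0]\big|\le\|g\|\,\theta_k(|y_0|)\Big(\frac{|y_0|}{|y-y'|}\Big)^\kappa\qquad\text{when }|y_0|\ge\max(r_k,|y|,|y'|).$$
Let $g_k^0$ be $G\theta_k(\ell_k)y$, smoothly cut off between $|y|=\ell_k$ and $2\ell_k$, so that $\|g_k^0\|\le CG$.

\begin{definition}[Targets, markers and controls]
Let $v\in\cC$, $\mu_k\in[\mu_-,\mu_+]$, $g_k\in V_k$ and $\beta_2\in[0,1]$ be given.

Let $m_\pm(s)$ be the slope of $e_\pm(\varsigma_k(s),0)$ where $0<\varsigma_k(s)<\mu_k$, and $1/10$ elsewhere. Smooth $m_\pm$ and $E_\pm$ over $100$ scales. For $s\in[a_k,b_k]$, the \emph{target point} $P=P_\pm(s,t)$ equals $p=\pm e^{-Ns}(1,m_\pm(s))$ at its \emph{exit time} $NE_\pm(s)$, and solves, back to time $t_k$,
$$\dot P=v_d(P),\qquad d=N^{-1}e^{-N\varpi(s)}|p|^3/\max(|p|,|P|)^2 .$$
Here $\varpi$ is continuous, equals $w_{k+1}/10$ on stage (v), is linear on (iv) and (vi), and vanishes elsewhere. Let $\gamma_k(y)=\max_P(P_2-|y-P_1|)$ at time $t_k$.

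At time $t_k$, let $F_k$ be the union of $B_{2r_k}$ and the discs $B_{d/2}(P)$ with $r_k\le|P_1|\le\ell_k$. The particles of these discs form the \emph{tube}, and each inherits a stage and an exit from its $P$. The \emph{marker} $\xi_k$ at time $t_k$ is $1$ above the graph of $\gamma_k$ and $0$ below it, with a linear transition of width $e^{-CN\lambda_{k+1}}$ much smaller than every $d$ that occurs in Lemma \ref{geometry}. It is cut off between $B_{\ell_k}$ and $B_{2\ell_k}$. Both $F_k$ and $\xi_k$ are transported by $v$. The height of the old front after the turn is
$$f_k(y)=\int_{-N^3\ell_k}^{N^3\ell_k}\big(1_{x_2>0}-\xi_{k-1}(y,x_2,t_k)\big)\,dx_2 .$$
The \emph{control} $\eta_k$ is transported by $v$ in both directions of time from
$$\eta_k(x,t_k)=\lambda_k\,\chi(x)\,y^{-1}\big(\phi^{\mu_k}_y*(g_k+\beta_2g_k^0)\big)(x_1),\qquad y=x_2-f_k(x_1).$$
Here $\chi$ is a product of three Lipschitz cutoffs, each making its transition over a factor of $2$. They vanish when $y\le h_k(x_1)/N$, when $y\ge N\ell_k$, and when the least distance of the particle from the origin between $t_k$ and the end of $I_{k+1}$ is at most $\rho_k$.
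\end{definition}

Since $\phi$ annihilates affine functions, $\|g_k\|\le G$ implies, with $r=\max(r_k,|x_1|+y)$,
\begin{equation}\label{eta}
|\eta_k(x,t_k)|\le C\delta^{1/2}G\lambda_k\theta_k(r)(r/y)^\kappa,\qquad|\eta_k(x,t_k)|\le\theta_k(r)^{1/2}\le e^{-\nu Nw_k/2}.
\end{equation}

We also need a background. Let $\Phi$ be odd, smooth and nondecreasing, equal to $0$ on $[0,1]$ and to $1$ on $[2,\infty)$. Monotone iteration on the unit square, starting from the Dirichlet potential of $1_{[1/4,3/4]^2}$, gives a solution of $-\Delta\psi=\Phi(e^N\psi)$, which we extend oddly in both variables. Near the origin $|x_1x_2|/C\le|\psi|\le C|x|^2\log(1/|x|)$. So $\Delta\psi=0$ on $B_{e^{-N}}$, and $\partial_{12}\psi(0)$ is comparable to $N$. Thus $\bar\omega=\Delta\psi/\partial_{12}\psi(0)$ is a steady vorticity of size $O(1/N)$, with strain $D$ at the origin. Let $\omega^b$ be $\bar\omega$ transported by $v$.

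Finally let $\omega^m(re^{i\varphi},t)=-N^{-1}\operatorname{tr}\big(\partial_s\bA\,\partial_\varphi\Pi(e^{i\varphi})\big)$. Separation of variables shows that $v^m=\cB(\bar\omega+\omega^m)$ has gradient $\bA(s,t)+O(1/N)$ at all points of depth $s\ge2$.

We will solve the following system, in which $\gamma_k(0)$ is replaced by $0$:
\begin{equation}\label{system}
\begin{aligned}
v&=\cB\Big(\beta_1\big(\omega^b+\tfrac{2\pi}N\xi_0\big)+(1-\beta_1)(\bar\omega+\omega^m)+\sum_{k=1}^n\eta_k\Big),\\
g_k&=\beta_2\,\cI(g_k+\gamma_k-f_k),\qquad W_k:=f_k[0,\ell_k]-\gamma_k[0,\ell_k]=0 .
\end{aligned}
\end{equation}
For $\beta=(1,1)$ it says that $v$ is an Euler flow in which each front meets the next target at all grid points, up to the tiny constant $f_k(0)$. We let $\beta$ run along the segments from $(1,1)$ to $(0,1)$ to $(0,0)$. Let $U$ be the relatively open set of $(v,\mu,g)$ defined by three conditions.
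\begin{enumerate}[(B1)]
\item $|\nabla v_\rho(0,t)-\bA(s,t)|<\epsilon(s):=N^{-1/2}e^{Ls}$ for $\rho=e^{-Ns}$ and $2\le s\le\Sigma(t)$.
\item $|\nabla v_\rho(x,t)-\nabla v_{|x|}(0,t)|<10^{-4}$ in two cases. In the first, $x$ is a target point of generation $k$ with exit time at least $N(k\tau+c)$, and $d\le\rho\le|x|$. In the second, $k\tau+2c\le\bt\le(k+1)\tau-c$ and $e^{-N\Sigma(t)}\le\rho\le|x|\le R_k$.
\item $\|g_k\|<G$ and $\mu_-<\mu_k<\mu_+$.
\end{enumerate}

Our first estimates do not use the equations.

\begin{lemma}\label{geometry}
Let $(v,\mu,g)\in\overline U$.
\begin{enumerate}[(a)]
\item At time $t_k$ the target is a graph of slope at most $1/2$, covering $r_k\le|x_1|\le\ell_k$. A tube particle stays within $d$ of its target point until the exit. If $k\ge1$ and $r=|P_1(t_k)|\in[r_k,\ell_k]$, then $\theta_k(r)^{70}\le d/r\le\theta_k(r)^{5/2}$ at time $t_k$, and the exit comes at least $0.9\lambda_k^{-1}\log(1/\theta_k(r))$ later.
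\item For each $\vartheta>0$ there is $C_\vartheta$, independent of $k$ and $n$, such that the following holds for small $c$. Let $k\ge1$, $N(k\tau-c/2)\le t\le t_k$, and $R\le H_ke^{20\lambda_k(t-Nk\tau)}/C_\vartheta$. Let $z$ be a chord of $F_{k-1}\cap B_R$ with $|z|\ge e^{-160Nw_k}\max(R,r_k)$. Suppose that $|z|\ge e^{-Nw_k/50}R$ or $R\le N^4\ell_k$. Then $z$ makes an angle at most $\vartheta$ with the line of $e(\mu_k,\lambda_k(t-Nk\tau))$.
\item At time $t_k$, $k\ge1$, the part of $F_{k-1}\cap B_{N^4\ell_k}$ of depth at most $b_k+199w_k$ is within angle $C\epsilon$ of the line of $e(\mu_k,M)$, with $\xi_{k-1}=1$ above and $0$ below. Up to $o(1)$, $W_k$ is the slope of this line minus that of the stable direction of $A(\mu_k,\cdot)$ at time $M$.
\end{enumerate}
\end{lemma}

The next lemma is the main one. Near the turn the front is so flat that its self-interaction is a small perturbation, and the control can give it the required shape. Between the radii $\ell_k$ and $H_k$ we cannot afford to control it. There, stage (v) and the fixed bend $g_k^0$ keep it off the stable direction, so that it forms no unplanned corner.

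\begin{lemma}\label{turn}
Every solution of \eqref{system} in $\overline U$ satisfies (B3). If $\beta_2=1$, then for $1\le k\le n$ the following also hold.
\begin{enumerate}[(a)]
\item At time $t_k$, the $e^{-CN\lambda_k}$-neighborhood of $F_{k-1}\cap B_{\ell_k}$ lies in $F_k$, and $\xi_{k-1}=\xi_k$ on $B_{\ell_k}\setminus F_k$. Here $C$ is absolute.
\item Consider the particles of $F_{k-1}$ with $\ell_k\le|x(t_k)|\le H_k$. At each time $t\ge t_k$, and at each depth outside $O(\log N)$ scales, either these particles are within angle $C\epsilon$ of the vertical axis, or else $t\in I_k$, the depth exceeds $\sigma_k$, and all of $F_{k-1}$ at that depth is within angle $C\epsilon$ of one line through the origin.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{strain}
Every solution of \eqref{system} in $\overline U$ satisfies (B1) and (B2).
\end{lemma}

A degree argument then produces a solution with $\beta=(1,1)$. It remains to see that the controls cost nothing at time zero.

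\begin{lemma}\label{holder}
There is an absolute $\alpha_0>0$ such that for this solution $\sum_k\|\eta_k(\cdot,0)\|_{C^{\alpha_0}}\le1/N$.
\end{lemma}

\section{Proofs}

\begin{proof}[Proof of Lemma \ref{flip}]
Consider continuous, symmetric, trace free $A(t)$ with $e^{|t|}|A-D|\to0$, with the metric $\sup e^{|t|}|A-A'|$. Let $h_A$ be the fundamental matrix with $h_A(0)=I$. Call a vector $a$ exceptional if $h_Aa$ decays at $+\infty$ or at $-\infty$. A \emph{move} consists in solving
$$\partial_sA=\Pi(h_Aa)-\Pi(h_Ab)$$
over a compact interval of $s$ on which the fixed vectors $a,b$ are not exceptional. The right side is locally Lipschitz in $A$, and its norm is $|a\wedge b|/(|h_Aa||h_Ab|)=O(e^{-2|t|})$. Any finite sequence of moves from $D$ satisfies (a) after a translation in time, so we need only arrange (b). Let $\mathcal R$ be the closure of the set reachable from $D$. By the Lie--Trotter formula, it is invariant under the local flow of any finite linear combination of these vector fields.

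First, $\mathcal R$ contains every $qD$ with $q>0$. Indeed, pairing each vector with its reflection in the horizontal axis gives the fields
$$\big(\tanh(2Q-c_1)-\tanh(2Q-c_2)\big)D,\qquad Q(t)=\int_0^tq .$$
Differentiating in $c_1$, we see that their closed span contains $(1-y^2)y^jD$ for all $j\ge0$, where $y=\tanh2Q$. So by the Weierstrass theorem they span a dense set of diagonal perturbations. If the claim failed, connectedness would give $q_*D\notin\mathcal R$ arbitrarily close to some $q_0D\in\mathcal R$ with $q_0>0$. Ekeland's principle \cite{E} would give a nearby $qD\in\mathcal R$ with $\|q'-q_*\|\ge\|q-q_*\|-\frac12\|q'-q\|$ for all $q'D\in\mathcal R$. Flowing briefly in a direction close to $q_*-q$ contradicts this.

Next consider the same moves for matrices on the time interval $[0,1]$, with no restriction on $a,b$, starting from $A=0$. A move with $a\perp b$ gives exactly $A=s(\Pi(a)-\Pi(b))$. By the preceding argument we can then approximate $q(t)(\Pi(a)-\Pi(b))$, with $q>0$ of any prescribed integral and concentrated near $t=0$. Follow this by a move whose two rays are perpendicular just after the concentration. In the limit $h_A(1)$ is an arbitrary product of two positive symmetric matrices in $SL(2)$. Each factor can turn a given vector through any angle less than $\pi/2$. So some finite sequence of moves makes the second component of $h_A(1)(0,1)$ negative. Subdividing the moves and changing their vectors slightly, we may assume that all rays stay away from the vertical at time $0$ and from the horizontal at time $1$.

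Finally, for large $J$ reach a matrix within $1/J$ of $D1_{\R\setminus[0,J]}$ in $L^1$, and perform this sequence of moves with their lengths divided by $J$. On $[0,1]$, the matrix $JA(s/J,Jt)$ solves the problem just considered, with initial value tending to $0$ in $L^1$. Outside $[0,J]$, a continuity argument shows that the vectors remain nonexceptional and that $A-D=O(1/J)$ in $L^1$. So the solution pointing upward at $-\infty$ is nearly vertical at time $0$, points strictly below the horizontal at time $J$, and ends pointing downward.
\end{proof}

\begin{proof}[Proof of Lemma \ref{profile}]
Let $e'$ be the solution with $e'(M)=(0,1)$, and put $\zeta=e'/e$ in complex notation. In the coordinates $y_1e+y_2e'$, the integrand of the lemma is
$$\frac1{2\pi}\operatorname{Re}\int\frac{\eta(y')\,dy'}{x_1-y_1'-\zeta y_2'} .$$
By residues, the left side in the lemma is a Fourier multiplier applied to $g$, equal at positive frequencies to
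\begin{equation}\label{mult}
-\frac i2\int_{-\infty}^M\int_0^\infty\widehat\phi(y)e^{-i\bar\zeta(t)y}\,\frac{dy}y\,dt .
\end{equation}
We must make this equal to $1$. Write $\zeta=a\zeta_0+b$ with $a>0$, $b$ real and $\zeta_0(0)=i$. Then $\zeta_0$ is independent of $M$, and $|\zeta_0|$ and $\operatorname{Im}\zeta_0$ are comparable to $e^{2|t|}$. Also $a,b\to0$ as $M\to\infty$, since $|e(0)|$ is comparable to $e^M$ and $|e'(0)|=o(e^M)$.

The function $\int_\R e^{-i\bar\zeta_0y}dt$ equals $\log(1/y)+O(1)$ near $y=0$, so it is not identically zero. Hence \eqref{mult}, with $\zeta_0$ in place of $\zeta$ and $M=\infty$, maps the second derivatives of real test functions onto $\mathbb C$. Locally in $\mu$, a bounded combination $\phi$ of two fixed such functions therefore gives the value $1$ for all large $M$. Replace it by $a^{-1}\phi((\cdot+b)/a)$, and use a partition of unity in $\mu$.
\end{proof}

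We now record some consequences of the weak forms of (B1)--(B3).

\emph{Cones.} The $k$th \emph{window} is the region $Nk\tau\le t\le t_k$, $s\ge\sigma_k-S\lambda_k$. Outside the windows, a particle of depth in $[2,\Sigma]$ satisfies $\dot x=\Lambda(D+O(10^{-4}))x$, and its slope satisfies $\dot m=2\Lambda m+O(10^{-4}\Lambda(1+m^2))$. So cones about the vertical axis attract forward in time, cones about the horizontal axis attract backward, and passage between them takes bounded time. After time $C\log N$ the direction is within $C\epsilon$ of the attracting direction of $\bA$. That direction is the axis, up to $O(1/N)$, except within time $C\log N$ of a window. Constants in such statements never depend on $L$ or $N$.

Up to a total error $o(1)$, a horizontal particle has $ds/d\bt=\Lambda$ and a vertical one has $ds/d\bt=-\Lambda$. A horizontal particle of depth at most $\Sigma$ keeps that property backward in time. The cone properties also hold for chords wherever (B2) applies. Moreover, \eqref{zyg} gives
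\begin{equation}\label{crude}
\big|\nabla v_\rho(x,t)-\lambda_kA(\mu_k,\lambda_k(t-Nk\tau))\big|\le Cc\lambda_k
\end{equation}
for $t\in I_k$, $|x|\le H_k$ and $e^{-1000Nw_k}\max(|x|,r_k)\le\rho\le H_k$. For $k=0$, read $\mu_0=0$ and $H_0=e^{-3N}$.

\emph{Distortion.} Suppose that two particles both stay horizontal, or both vertical, on $[t',t'']$, and let $Q=|\log(|x|/|x'|)|$. The coefficients of their equations differ by $O((1+Q)/N)$. The slope equation contracts in one direction of time, so $\int\Lambda|m-m'|\le C+CN^{-1}\int(1+Q)$. Hence
\begin{equation}\label{dist}
|Q(t'')-Q(t')|\le C+\frac CN\int_{t'}^{t''}(1+Q).
\end{equation}
Call a set of particles a \emph{band} if at some time it occupies a bounded number of consecutive scales, and it meets no later window. By \eqref{dist}, at each later time a band is within angle $C\epsilon$ of the vertical axis except on $O(\log N)$ scales.

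\emph{Travel.} At depths up to $\sigma_k+40w_k$, a particle changes depth by at most $5w_k$ between $t_{k-1}$ and the end of $I_k$. From this and the plan we read off three facts.
\begin{enumerate}[(T1)]
\item A particle of depth at least $\sigma_k-(S+1)\lambda_k$ at a time in $I_k$ lay, at time $t_{k-1}$, deep inside $B_{\ell_{k-1}}$, where $\theta_{k-1}$ has its least value if $k\ge2$.
\item Particles of $F_{k-1}$ not in stages (i)--(v) have depth at least $\sigma_k+30w_k$ during $I_k$. Those in stage (v) stay in $B_{CH_k}$ from their exit until $t_k$.
\item A particle outside $B_{\ell_k/2}$ at time $t_k$ does not reach stage (ii) of generation $k$ before that lens has ended in time, and never gets past it.
\end{enumerate}

\begin{proof}[Proof of Lemma \ref{geometry}]
(a) Along the target, $\nabla v_d(P)=\Lambda(D+O(10^{-3}))$. This follows from (B1) and (B2) if the exit time is at least $N(k\tau+c)$, and from \eqref{crude} otherwise. Let $P'=N^{-1}\partial_sP$. At the exit, up to a small relative error,
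$$P'=\mp e^{-Ns}\big(1-E'\Lambda,\ m(1+E'\Lambda)-m'/N\big),$$
which has slope less than $1/2$. Also
$$\dot P'=\nabla v_d(P)P'+O\big(N^{-1}(d/|P|)(|P|+|P'|)\big).$$
Backward in time, $d/|P|$ decays faster than $|P'|/|P|$ can. So $d\le C|P'|/N$, the last term is negligible, and $P'$ stays in the horizontal cone. Thus every arc of the target that has not begun to exit is a graph, on which $d$ is $1$-Lipschitz. The claim about the tube follows from $\dot d\ge1.9\Lambda d$ and
$$\tfrac d{dt}|x-P|\le1.01\Lambda|x-P|+Cd/N\qquad(|x-P|\le d).$$

Between $t_k$ and their exits, the two ends of the target gain depths $\nu w_k$ and $w_k/2$, which gives the covering. If $\theta_k(r)=e^{-Nq}$, the depth gained by $P$ lies between $q$ and $2q$ when $q<w_k/2$, and between $w_k/2$ and $11w_k$ otherwise, up to $o(1)$. This gives the remaining bounds.

We note for later use that, since $E'\Lambda\le1/2$, the quantity $t-NE_\pm(s)$ increases at rate at least $1/3$ along a horizontal particle whenever it is $o(N)$. So it is at most $C$ on tube particles that have not exited. When it is $o(N)$, its size is comparable to the time to or from the exit, up to a constant.

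(b) First consider times with $(k-1)\tau+2c\le\bt\le k\tau-c$, and put $\varrho(t)=e^{-N\Sigma(t)}$. A particle of $F_{k-1}$ with $C\varrho\le|x|\le CR_{k-1}$ is vertical. Otherwise, traced backward, it would become horizontal and would lie outside $B_{2r_{k-1}}$ at time $t_{k-1}$. It would then be a tube particle that has not exited, or has only just exited. But at these times all of those have depth at most $b_{k-1}-20w_{k-1}+o(1)$. This argument remains valid up to time $Nk\tau$.

It follows that, at the times first mentioned,
\begin{equation}\label{hole}
\text{every chord of $F_{k-1}\cap B_{R_{k-1}}$ longer than $C\varrho(t)$ lies in the vertical cone.}
\end{equation}
Indeed, backward in time its ends stay in the disc of radius $\max(R_{k-1},C\varrho)$. If it were not vertical, then by (B2) it would become horizontal in bounded time and would then grow faster than $\varrho$. At the initial time, when $\varrho=R_{k-1}$, it would not fit in that disc.

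Now suppose that the chord $z$ in (b) makes an angle greater than $\vartheta$ with the stated line. By \eqref{crude}, backward in time its slope falls below $1/100$ within a time $C(\vartheta,M)/\lambda_k$, and it then grows at rate at least $0.99\lambda_k$. By the choice of $C_\vartheta$, this happens before we reach the exit of either end. If $R\le N^4\ell_k$, then at time $N(k\tau-c)$ we contradict \eqref{hole} and \eqref{gain}.

In the other case, the ends stay in $B_{CR}$ until we reach an exit. We must therefore reach one within time $Nc/10$, or the chord would be too long. By (T2), it is the exit of one end at a point $p$ of stage (v). The radius of the tube there is negligible compared with $|z|$. If the other end left stage (v) a time $j/\lambda_k$ earlier, then up to a small relative error
$$\pm z=\big(p_1(1\mp e^{-21j}),\ p_2(1\mp e^{-19j})\big).$$
If it does not belong to stage (v), the same holds with $j=\infty$. So the slope of $z$ is at least $1/20$, a contradiction.

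(c) At time $Nk\tau$ the set $F_{k-1}$ is vertical at the depths in question, and (B1) gives the claim about angles. Until that time $F_{k-1}$ never meets the points $\pm R_{k-1}(1,-1/2)$, since the tube there exits into the first and third quadrants. So $\xi_{k-1}$ is $0$ to the right of the vertical cone and $1$ to the left. The window takes the upward direction to the right, and hence the left side to the top. Lastly, the target point with abscissa $\ell_k$ stays horizontal for a time comparable to $N$, so it lies within $C\epsilon$ of the stable direction.
\end{proof}

\begin{proof}[Proof of Lemma \ref{turn}]
By Lemma \ref{geometry}(c) and $W_k=0$, each $\mu_k$ is within $o(1)$ of $Z$, and is not $\mu_\pm$. We prove the rest by induction on $k$. Drop the index from $\theta,h,\ell,H,w,f,g,\gamma$, and write $F=F_{k-1}$. If $\beta_1>0$ then $\beta_2=1$, so by induction and (T1), $\xi_0$ is locally constant on $B_H\setminus F$ during $I_k$.

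Measure time in units of $1/\lambda_k$. Then the vorticity is $O(\varepsilon)$, where $\varepsilon=1/(N\lambda_k)$, and $\varepsilon|I_k|=2c$. In Steps 1--5 no constant depends on $k,n,G$ or $c$. Constants $C'$ may depend on $\delta$, $M$ and $\vartheta_0$, but constants $C$ do not. We put $B=C_1G$, where $C_1$ will be a constant of the first kind.

\emph{Step 1: the flatness hypothesis.} An \emph{anchor} is a particle $X$ of $F$ with $r:=|X_1(t_k)|\ge r_k$ and $|X(t_k)|\le H/C'$. Since $F$ is connected, there are anchors of all these sizes. Fix one, $X_*$, with abscissa $\ell$ at time $t_k$. Let $p_X$ be the exit point of $X$ if it belongs to stage (v), and $0$ otherwise. Put
$$\Theta_X(t)=\max\big(\theta(r)r^2,\ |p_X|^2\big)/|X(t)|^2,\qquad\Theta_*=\Theta_{X_*}.$$
An anchor is \emph{live} from the later of its exit and the beginning of $I_k$. If $\beta_2<1$, it dies at $t_k$. If $\beta_2=1$, it dies at the first $t\ge t_k$ when $B\Theta_X\ge\vartheta_0$, or, in case $r>\ell$, when $X_*$ dies, if that is earlier.

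Before the window, live anchors are vertical, except just after their exits. We check below that after the window they are horizontal. In stage (v) the exit radius grows like $e^{20t}$, and a particle that has exited grows like $e^t$. So \eqref{dist} shows that, at any fixed time and up to constant factors, the two terms of $\Theta_X$ depend on $|X|$ as follows. The second grows, in stage (v), like a power between $1/20$ and $1/5$. The first varies at most like the power $2\nu$, and for $r\ge\ell$ it decays at least like the power $\nu/2$.

For a chord $z$ put $\vartheta=\Theta_X(|X|/|z|)^\kappa$ and $\Omega=\vartheta|X||z|$. We claim that
\begin{equation}\label{flat}
|X\wedge z|\le B\Omega\qquad\text{for every live $X$ and every chord $z$ of }F\cap B_{|X|}.
\end{equation}
This is trivial when $X$ becomes live. By continuity in time, we may assume it up to the present and need only improve it.

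\emph{Step 2: velocity estimates.} Let $\mathbf n$ be a unit vector. Suppose that on every disc $B_\rho(x)$ with $|x|\le CR$, the curl of a divergence free field $v$ differs from a function of $\mathbf n\cdot x$ by at most
\begin{equation}\label{morrey}
b\max\big((R/\rho)^\kappa,(\rho/R)^{1/2}\big)
\end{equation}
on average. The kernel $\mathbf n\cdot\nabla^\perp\Psi$ annihilates functions of $\mathbf n\cdot x$. So by \eqref{kernel}, a constant times \eqref{morrey} bounds $\rho^j\nabla^j(\mathbf n\cdot\partial_\rho v_\rho)$. Integrate in $\rho$, using $j=0$ for $\rho<|z|$, $j=1$ for $|z|<\rho<R$, and $j=2$ for $\rho>R$. For $z=x-y$ with $x,y\in B_{CR}$ this gives
\begin{equation}\label{vel}
\frac{\big|\mathbf n\cdot\big(v(x)-v(y)-\nabla v_R(0)z\big)\big|}{|z|}+\big|\mathbf n^T\big(\nabla v_{|z|}(x)-\nabla v_R(0)\big)\big|\le Cb\Big(\frac R{|z|}\Big)^\kappa .
\end{equation}

Take $R=|X|$ with $X$ live, and split $v=v^c+v'$, where $v^c=\cB\eta_k$. We claim that $v'$ satisfies \eqref{morrey} with $\mathbf n\perp X$ and $b=C'\varepsilon B\Theta_X$. For the front, \eqref{flat}, applied to $X$ and to larger anchors, confines $F\cap B_\rho(x)$ to a strip parallel to $X$ of the required width. Going outward, we meet a live anchor with $B\Theta\ge1/C'$ before we meet one that is not live, and beyond it the bound $O(\varepsilon)$ on the vorticity suffices.

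The other controls are negligible. Those with index below $k-1$ vanish on $B_H$, by (T1) and their third cutoff. By (T1) and \eqref{eta}, $|\eta_{k-1}|\le e^{-Nw/8}$ on $B_H$. This suffices if $r\ge\ell$, since then $\theta(r)\ge e^{-255\nu Nw}$. If $r\le\ell$, we use instead that $\eta_{k-1}$ vanishes on the disc of radius $\rho_{k-1}=e^{100Nw}\ell$. The later controls are supported on an area at most $N^3\ell_{k+1}^2$, while \eqref{morrey} is trivial for $\rho$ of depth greater than $b_k+151w$.

Now consider $v^c$. By \eqref{crude}, a disc $B_\rho(x)$ at time $t$ is, at time $t_k$, a set of area $\pi\rho^2$ and diameter at most $C'\rho e^{2|t-t_k|}$. On such a set the average of $y^{-\kappa}$ is at most $C'\rho^{-\kappa}e^{2\kappa|t-t_k|}$. For discs too small for \eqref{crude}, use $y\ge h/N$. Since $\Theta_X\ge\theta(r)e^{|t-t_k|}/C'$, estimate \eqref{eta} gives \eqref{morrey} for every $\mathbf n$, with $b=C'Ge^{-|t-t_k|/2}\Theta_X$. For $t\ge t_k$ no window is crossed, and $C'$ may be replaced by $C\delta^{1/2}$.

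We have $\frac d{dt}(X\wedge z)=\cD[v]$, where $\cD[v]=v(X)\wedge z+X\wedge(v(x)-v(y))$. This vanishes for trace free linear fields. Apply \eqref{vel}, using \eqref{zyg} for the component of $v'(X)-\nabla v'_R(0)X$ along $X$. We obtain
\begin{equation}\label{wedge}
|\cD[v']|\le C'\varepsilon B\Omega,\qquad|\cD[v^c]|\le C'Ge^{-|t-t_k|/2}\Omega,
\end{equation}
again with $C\delta^{1/2}$ in the second bound for $t\ge t_k$. The angle between $z$ and $X$ is at most $C'B\vartheta$, and for trace free matrices \eqref{vel} controls both diagonal entries. So
\begin{equation}\label{ratio}
\Big|\frac d{dt}\log\Omega\Big|\le\Big|\frac d{dt}\log\frac{|z|}{|X|}\Big|\le C'(B\vartheta+\varepsilon).
\end{equation}

\emph{Step 3: proof of \eqref{flat} and of (a).} If $B\vartheta\ge2$, then \eqref{flat} holds with $B/2$. Otherwise let $t'$ be the last earlier time at which $B\vartheta=2$. By \eqref{dist}, the ends of $z$ stay in $B_{C'|X|}$ back to $t'$. By \eqref{crude}, $\vartheta$ decreases exponentially before the window and increases exponentially after it. So $t'\le t_k$ and $\int_{t'}^tB\vartheta\le C'$, and by \eqref{ratio} $\Omega$ is constant up to a factor $C'$.

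At time $t'$ we have $\Theta_X\le C'/B$ and $|z|/|X|\ge\theta(r)^{300}$. This last quantity is at least $e^{-150Nw}$, and at least $e^{-Nw/100}$ if $r\ge\ell$. So Lemma \ref{geometry}(b) applies to both $X$ and $z$. The angle $\vartheta'$ between them at time $t'$ is therefore as small as we like, provided $G$ is large and then $c$ is small. By \eqref{wedge},
\begin{equation}\label{key}
\Big|X\wedge z-\int_{t'}^t\cD[v^c]\Big|\le C'(\vartheta'+c)B\Omega,\qquad\int_{t'}^t|\cD[v^c]|\le C'G\Omega .
\end{equation}
Choose $C_1$ so that the second bound is at most $B\Omega/4$. Then choose $G$ and $c$ so that the first is at most $\delta G\Omega$. This improves \eqref{flat}.

In particular \eqref{flat} holds at time $t_k$. So in $B_{N^4\ell}$ the set $F$ lies within $h/N^2$ of the graph of $f$, and by Lemma \ref{geometry}(c), $\xi_{k-1}$ is $1$ above it and $0$ below it. If $\beta_2=1$, then $f-f(0)=\gamma$ on the grid. Hence, for $r_k\le|x_1|\le\ell$, the set $F$ lies within $Ch$ of the target. Since $h\ll d$, this proves (a).

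It also supplies the cone condition used after the window. Anchors with $r\le\ell$ are tube particles, and by Lemma \ref{geometry}(a) they die before they exit. For $r>\ell$, apply \eqref{flat} along a chain of anchors of doubling sizes and sum the geometric series. The angle between the lines of $X$ and $X_*$ is at most
\begin{equation}\label{chain}
C(M)B(\Theta_X+\Theta_*)\le2C(M)\vartheta_0,
\end{equation}
which is small by the choice of $\vartheta_0$.

\emph{Step 4: the effect of the control.} Let $\tilde g=g+\beta_2g^0$. We claim that at time $t_k$, if $r\le\sqrt N\ell$ and $|z|\ge h(r)/C$, then
\begin{equation}\label{response}
\big|X\wedge z-X_1z_1\big(\tilde g[x_1,y_1]-\tilde g[0,X_1]\big)\big|\le2\delta G\Omega .
\end{equation}
By \eqref{key}, it suffices to compute $\int\cD[v^c]$ up to $o(1)G\Omega$ along any sequence of such configurations with $c\to0$ and $N$ sufficiently large. We may assume that $\mu_k\to\mu\in Z$. Use coordinates centered at $x$, with unit $|z(t_k)|$. Subtract from $\tilde g$ an affine function of slope $\tilde g[0,X_1]$, which does not change $\eta_k$, and divide by $G\vartheta(t_k)$. Since $\|\tilde g\|\le CG$, a subsequence converges locally uniformly to a function $g_\infty$. It grows at most like $|y|^{1+2\kappa}$, and at most like $|y|^{1-\kappa}$ if $|z|/|X|\to0$.

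The three cutoffs disappear in the limit. For the third this is because, by preservation of area, it affects an area at most $N^2\rho_k^2\ll h^2$. The graph of $f$ converges to a line, by \eqref{flat}. The flow converges locally uniformly to the linear flow of $A(\mu,\cdot)$, by \eqref{crude}. By Step 2, the contributions of times before $t_k-J$ and of scales $\rho\notin[e^{-J},e^J]$ are uniformly small for large $J$, and the rest converges. The same bounds extend Lemma \ref{profile} to these differences of $g_\infty$, by mollification and truncation. This proves \eqref{response}.

Since $\theta(r)r^\kappa$ increases like a power, summing along chains of anchors extends \eqref{response}, with a constant factor, to all pairs of grid points. A difference quotient of a linear interpolant is an average of at most three quotients between grid points. As $g^0$ is linear on the grid, we conclude that $\|\cI(f-g)\|\le C\delta G$.

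\emph{Step 5: the target.} Let $P$ be a target point with $r=|P_1(t_k)|\in[r_k,\ell]$. Let $z$ join two target points nearer the origin, or one such point and the origin, with $|z(t_k)|\ge h(r)/C$. Define $\Theta_P=\theta(r)r^2/|P|^2$, and $\vartheta,\Omega$ as before. Let $t''>t_k$ be the time when $B\vartheta=\vartheta_0/4$. By Lemma \ref{geometry}(a), this is long before any of these points exits. So at time $t''$ both $P$ and $z$ are within angle $Cc$ of the horizontal.

On $[t_k,t'']$, Step 2 applies with $P$ in place of $X$. Indeed, if $\beta_1=0$ the front carries no vorticity. If $\beta_1>0$, the anchor with the same initial abscissa is live and within $d$ of $P$, and $d/|P|\le\theta^{5/2}(\Theta_P/\theta)^{3/2}\le\Theta_P$, up to a constant. Replacing $v$ by $v_d$ does no harm, because it only omits scales from the integral leading to \eqref{vel}, and the values of $d$ at the two ends of $z$ differ by at most $C|z|$.

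We may therefore run the argument of Step 3 backward from $t''$. If $\vartheta_0$ and $c$ are small, $\Omega$ now changes by at most a factor $2$. At time $t_k$ we obtain $|P\wedge z|\le(C\delta^{1/2}G+C'cB)\Omega$. Hence $\|\cI\gamma\|\le C\delta^{1/2}G$, and \eqref{system} gives
$$\|g\|\le\|\cI(g-f)\|+\|\cI\gamma\|\le C\delta^{1/2}G<G .$$
This proves (B3).

\emph{Step 6: proof of (b).} While it is live, $X_*$ is within $C\epsilon$ of the stable direction. We show that most anchors with $r>\ell$ die at a definite angle to it. Let $\epsilon_1>0$ be a small constant, chosen after $G$ and before $c$.

Suppose first that $\Theta_X\le\epsilon_1\Theta_*$ when $X$ dies. Then it dies together with $X_*$. Join the two by anchors with abscissae $2^j\ell$ at time $t_k$. We have $\tilde g[0,\ell]=G\theta(\ell)$, and $\tilde g[0,2^j\ell]=0$ for $j\ge1$. By \eqref{response} and \eqref{wedge}, the first link has angle at least $G\Theta_*/C$, and the next links, up to $\sqrt N\ell$, have total angle at most $C\delta^{1/2}G\Theta_*$. By \eqref{flat}, the rest have total angle at most $C'B(\epsilon_1+o(1))\Theta_*$. So the angle between $X$ and $X_*$ is at least $G\Theta_*/C=\vartheta_0/(CC_1)$.

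Suppose next that $X$ dies after $t_k$, with $\Theta_*\le\epsilon_1\Theta_X$. Then $X$ is in stage (v), and $\theta(r)r^2\le C'\epsilon_1|p_X|^2$. Take an anchor $Y$ smaller by a factor $e^{-J}$, where $J$ is a large constant chosen before $\epsilon_1$. When $X$ exits, $Y$ is already vertical, so $|X\wedge Y|$ is comparable to $\Theta_X|X||Y|$. By \eqref{dist}, the latter quantity stays constant up to a factor $C'$. By Step 2, $X\wedge Y$ changes by at most $C'(cB+\epsilon_1G)e^{\kappa J}$ times as much. So the angle between $X$ and $Y$ stays at least $\Theta_X/C'$. By \eqref{chain}, the angle between $Y$ and $X_*$ is at most $C'B(e^{-J/30}+\epsilon_1)\Theta_X$. Again $X$ dies at a definite angle to $X_*$.

By the power laws of Step 1, the remaining particles in (b) form boundedly many bands; they meet no later window, by (T3). An anchor of either kind above is within $C\epsilon$ of the vertical a time $C\log N$ after its death. Anchors of the second kind that died more recently than this occupy $O(\log N)$ scales. For live anchors, $B\Theta\le1/N$ outside $O(\log N)$ scales, so there $F$ is within $C/N$ of a line. Anchors of the first kind all die at one time. Outside $O(\log N)$ scales they then lie on such lines, at a definite angle to the stable direction, and so they stay within $C\epsilon$ of lines until they are vertical. This proves (b).
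\end{proof}

\begin{proof}[Proof of Lemma \ref{strain}]
Constants may now depend on $n$ and $\lambda_1$, but not on $L$ or $N$. The field $v^m$ satisfies (B1) and (B2) with errors $O(1/N)$, and by \eqref{eta} the controls are negligible. So we may assume $\beta_1>0$, and it suffices to prove the inequalities, with room to spare, for $\tilde v=\cB(\omega^b+2\pi\xi_0/N)$.

Let $\mathcal E(t)$ be the uniform distance between the flows of $v$ and $\cB\bar\omega$. All vorticity other than the background is supported on an area at most $e^{-N\lambda_1}$. The usual log-Lipschitz stability estimate \cite{MP} gives
$$\dot{\mathcal E}\le CN^{-1}\mathcal E\log(1/\mathcal E)+e^{-N\lambda_1/2}.$$
If $\lambda_1\ge e^{CT}$, then $\mathcal E\le e^{-10N}$. Hence $\cB(\omega^b-\bar\omega)$ is harmonic and negligible on $B_{e^{-N}/2}$, and we may replace $\omega^b$ by $\bar\omega$.

Let $F^*$ be the closed set off which $\xi_0$ is locally constant. It stays at depths greater than $3$. By Lemma \ref{turn}(a), at time $t_k$ we have $F^*\cap B_{\ell_k}\subset F_k$, and $\xi_0=\xi_k$ on $B_{\ell_k}\setminus F_k$.

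\emph{Proof of (B1).} For $\rho=e^{-Ns}$, the Biot--Savart law gives
$$\nabla\tilde v_\rho(0)=D+\int_2^s\mathcal S(s')\,ds'+O(1/N),\qquad\mathcal S(s')=-\int_0^{2\pi}\xi_0(e^{-Ns'+i\varphi})\,\partial_\varphi\Pi(e^{i\varphi})\,d\varphi .$$
We claim that $\mathcal S=\partial_s\bA+O(\epsilon)$ outside $O(\log N)$ scales. The error in (B1) is then at most $C\epsilon(s)/L+CN^{-1}\log N$, which is less than $\epsilon(s)/2$ for large $L$ and $N$.

First suppose that $|t-t_k|\le C\log N$ with $k\ge1$, and that the depth is in or beyond stage (iv) of generation $k-1$. In stage (iv), by (T1) and (T2), the only particles of $F^*$ are the tube particles of that stage. Away from the finitely many jumps of $m_\pm$, they follow the rays of the model up to an angle $C\epsilon$, or a straight line where $\varsigma_k=0$. By continuity in time, $\xi_0$ is the indicator of the sector from $e_+$ counterclockwise to $e_-$. So the claim is \eqref{model}. Beyond stage (iv), $F^*$ lies within $C\epsilon$ of a line, namely the unstable direction up to $t_k$ and the stable direction afterward. So $\mathcal S=O(\epsilon)$, and $\partial_s\bA=0$. Stage (iv) of generation $n$ consists of straight lines only and is treated in the same way. After a window, the particles of stage (iv) become vertical, apart from bands at the jumps.

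Elsewhere, take a particle of $F^*$ that is not within $C\epsilon$ of the vertical. Traced backward, it becomes horizontal and remains so until it reaches a window or time $0$. So it belongs to a band, or is covered by Lemma \ref{turn}(b), or is a tube particle that has not exited or has exited within time $C\log N$. The cutoff of $\xi_0$ counts as one of the bands. We discard the scales occupied by bands. In the second alternative of Lemma \ref{turn}(b), $\mathcal S=O(\epsilon)$ and $\partial_s\bA=0$. Since $E_\pm$ has nonzero slopes outside stage (iv), we may also discard the scales where $|t-NE_\pm(s)|\le C\log N$.

At the remaining depths $F^*$ lies within $C\epsilon$ of the axes. Hence $\mathcal S=(j_--j_+)D+O(\epsilon)$, where $j_+$ and $j_-$ are the upward jumps of $\xi_0$ across the right and left half-axes. If $s\in[a_k,b_k]$, $t\ge t_k$ and $\bt<E_\pm(s)$, and the outer end of the tube has not yet passed, then $j_\pm=1$. Indeed, this is true at time $t_k$, and since then $F^*$ has not met the points of that depth and of slope $\pm1/2$ on that side. In all other cases there is no tube on that half-axis, and $j_\pm=0$. By (T3), $j_--j_+$ is therefore the indicator of $E_+<\bt<E_-$, which is $\partial_s\Lambda$.

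\emph{Proof of (B2).} Let $\rho_*$ be the lower bound for $\rho$ in (B2). We claim that for each $\epsilon'>0$ there is $C_{\epsilon'}$ such that $F^*\cap B_\rho(x)$ lies in a strip of width $\epsilon'\rho$ whenever $C_{\epsilon'}\rho_*\le\rho\le|x|/C_{\epsilon'}$. This is enough. The kernel $\nabla\nabla^\perp\Psi$ is even and has mean zero, so it annihilates half-planes through its center. So $\rho\partial_\rho\nabla\tilde v_\rho(x)$ vanishes for $\rho<\operatorname{dist}(x,F^*)$, and is otherwise $O\big(N^{-1}(\epsilon'+\operatorname{dist}(x,F^*)/\rho)\big)$. Integrating over $O(N)$ scales gives $C\epsilon'+o(1)$.

By \eqref{zyg}, the area of a triangle of particles of diameter $O(\rho)$ changes at rate $O(\rho^2/N)$. The same holds for target points when $\rho\ge d$. So it suffices to show that the triangles in question have area small compared with $\rho^2$ at some time a bounded distance from $t$. In the second case of (B2), go backward for a long bounded time. By \eqref{hole}, the sides of the triangle shrink by as large a factor as we like.

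In the first case, the particles of $F^*$ near $x$ are horizontal, so by \eqref{dist} they belong to the same half of the tube. By \eqref{dist} and the remark ending the proof of Lemma \ref{geometry}(a), their exits lie within a bounded time and a bounded number of scales of the exit of $x$. Going back a bounded time, or to $t_k$, we may thus replace them by points on one arc of the target that has not begun to exit. Now go forward for a long bounded time. If no point between them exits, the triangle shrinks. Otherwise, near the exit $\dot P=(\bA+o(1))P$, with $\bA$ uniformly continuous, so
$$P(s')-P(s)=N(s'-s)\big(P'(s)+o(|P|)\big)$$
as $N(s'-s)\to0$ and $N\to\infty$. Then the triangle is nearly degenerate. This proves the claim.
\end{proof}

\begin{proof}[Proof of Lemma \ref{holder}]
All constants here are absolute. We have $b_k\le C\lambda_{k+1}$, and the flow over a time $2N\tau$ is H\"older continuous with an absolute exponent. The definitions of $f_k$ and $\eta_k$ therefore give
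$$|\eta_k(x,t_k)-\eta_k(y,t_k)|\le e^{CN\lambda_k}|x-y|^{1/C}.$$

Let $x$ be a particle in the support of $\eta_k$. By the first cutoff and Step 3 above, it is not in $F_{k-1}$. By (T1) and Lemma \ref{turn}(a), applied repeatedly, at each time $t_j$ with $j<k$ it lies deep in $B_{\ell_j}$ and outside $F_j$. Its distance from $F^*$ is then at least $e^{-CN\lambda_{j+1}}$. With a larger $C$, this remains true on $[t_j,t_{j+1}]$, by the H\"older continuity of the flow.

Within that distance of $x$, the vorticity is constant apart from the controls, whose sum is at most $e^{-\sqrt N}$. So by \eqref{kernel}, any short chord from $x$ satisfies
$$\Big|\frac d{dt}\log|z|\Big|\le C\lambda_{j+1}+Ce^{-\sqrt N}\log\frac1{|z|}\qquad\text{on }[t_j,t_{j+1}].$$
As the $\lambda_j$ grow geometrically, $|z(t_k)|\le e^{CN\lambda_k}|z(0)|^{1/2}$. Hence $\|\eta_k(\cdot,0)\|_{C^{1/C}}\le e^{CN\lambda_k}$. Interpolating with $\|\eta_k\|_{L^\infty}\le e^{-\nu cN\lambda_k/2}$ gives $\|\eta_k(\cdot,0)\|_{C^{\alpha_0}}\le e^{-\nu cN\lambda_k/4}$ for an absolute $\alpha_0>0$.
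\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We use the fixed point index for compact maps on relatively open subsets of closed convex sets \cite{GD}. It is invariant under compact homotopies with no fixed point on the boundary, it equals $1$ for a constant map into the open set, and if it is nonzero there is a fixed point.

Write \eqref{system} as a fixed point problem on $\overline U$, with the last equation in the form $\mu_k=\mu_k\pm W_k$. By Lemma \ref{geometry}(c), $W_k$ has opposite signs at $\mu_k=\mu_-$ and $\mu_k=\mu_+$, and we choose the sign that points inward. The map takes its first component in $\cC$. It is continuous, because flows depend continuously on $v\in\cC$. It is compact, because velocities of bounded transported vorticities are equicontinuous and the remaining components are finite dimensional. By Lemmas \ref{turn} and \ref{strain}, it has no fixed point on $\partial U$ for any $\beta$ on our path.

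At $\beta=(0,0)$, continue the homotopy by scaling the controls to zero and deforming $\mu\pm W$ linearly to the center $\mu^*$ of its box. Fixed points have $g=0$, $v=v^m$ and $\mu$ in the interior of the box, so they lie in $U$. Then replace $\mu$ by $\mu^*$ in $v^m$. The resulting map is constant, so the index is $1$, and \eqref{system} has a solution in $U$ with $\beta=(1,1)$.

For this solution $\curl v$ is transported by $v$. Undoing the moving frame and rescaling time, we get an Euler solution $\omega$ which is a translate of $(N/C_0)\curl v(\cdot,Nt/C_0)$. It satisfies $\|\omega\|_{L^\infty}\le1$. At time zero, $\bar\omega$ and $\xi_0$ have Lipschitz constants at most $e^{CN\lambda_1}$. So by Lemma \ref{holder}, for $\alpha\le\alpha_0$ and large $N$,
$$\|\omega_0\|_{C^\alpha}\le K:=e^{C\alpha N\lambda_1},$$
with $C$ absolute. As $N$ is any large real number, so is $K$.

At time $t_k$ there are two particles in $B_{\ell_k}$ on which $\xi_0$ equals $0$ and $1$. Since $a_k\ge\lambda_k$, their distance is at most $e^{-N\lambda_k/C}$ throughout $[t_{k-1},t_k]$, and the values of $\omega$ on them differ by at least $1/C$. At the corresponding times,
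$$\log\|\omega(t)\|_{C^\alpha}\ge\frac{\alpha N\lambda_k}C\ge\frac{2^k}C\log K .$$
These times satisfy $t\le C_0(k+1)\tau$, and they cover $[0,T_0]$ if $n$ is large. This is the required bound.

Finally, mollify $\omega_0$. This does not increase its norms, and the resulting smooth solutions converge to $\omega$ uniformly on $\T^2\times[0,T_0]$. The lower bound came from the values at two points, so it persists.
\end{proof}

\end{document}
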